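\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{Suppression of blow-up in the harmonic map heat flow and in nematic liquid crystals via alternating shear flows}
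\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the harmonic map heat flow between closed manifolds, advected by an incompressible flow. Without advection, smooth solutions can blow up in finite time, and in some homotopy classes no solution has a bounded gradient. We prove that for every smooth initial map, in every dimension $m\ge2$ and for every closed target, there is a smooth bounded incompressible flow under which the solution is global and all of its derivatives stay bounded. On the torus, alternating sine shear flows suffice. The flow is assembled from a finite list of pieces that depends only on a norm of the datum, in an order that depends on the datum. The same result holds for the Landau--Lifshitz--Gilbert equation. For the simplified Ericksen--Leslie system on $\T^2$ and $\T^3$, we deduce that a bounded force on a fixed finite set of Fourier modes of the fluid prevents blow-up for arbitrary smooth data.
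\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$, and let $N\subset\R^n$ be a closed Riemannian submanifold. We study maps $d(t):M\to N$ which are transported by a divergence free vector field $u$ while they relax:
\begin{equation}\label{HM}
\pa_td+u\cdot\na d=\tau(d)+\beta\, d\times\tau(d),\qquad d(0)=d_{in}.
\end{equation}
Here $\tau(d)$ is the tension field, that is, the part of $\Delta d$ tangent to $N$. The constant $\beta\in\R$ is zero unless $N=S^2\subset\R^3$. For $\beta=0$, \eqref{HM} is the advected harmonic map heat flow. For $\beta\neq0$ it is the advected Landau--Lifshitz--Gilbert equation. When $d$ is the director of a nematic liquid crystal, the velocity is itself an unknown, and the standard model is the simplified Ericksen--Leslie system
\begin{subequations}\label{EL}
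\begin{align}
&\pa_tv+v\cdot\na v+\na p=\Delta v-\dv(\na d\odot\na d)+f,\qquad \dv v=0,\\
&\pa_td+v\cdot\na d=\Delta d+|\na d|^2d,\qquad |d|=1.
\end{align}
\end{subequations}
We pose it on $\T^m=(\R/2\pi\mathbb Z)^m$ with $m=2,3$. The matrix $\na d\odot\na d$ has entries $\pa_id\cdot\pa_jd$, and $f$ is a body force. We ask whether motion of the medium can prevent singularities for data of arbitrary size and topology.

For $u=0$ and $\beta=0$, solutions of \eqref{HM} are global if $N$ has nonpositive curvature \cite{ES}. For other targets they may blow up in finite time. This was shown for $m\ge3$ in \cite{CG,CD}, and for $m=2$ in \cite{CDY}; see \cite{LW} for an account. Loss of compactness can be forced by topology. For instance, there is no harmonic map $\T^2\to S^2$ of degree one \cite{EW}, so no solution in that class has a bounded gradient for all time. Singular solutions are also known for the Landau--Lifshitz--Gilbert equation \cite{DW}, and for the unforced system \eqref{EL} in Euclidean domains of dimension three \cite{HLLW} and two \cite{LLWWZ}.

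For scalar equations, advection is a well established way of preventing blow-up. Kiselev and Xu \cite{KX} proved this for the Keller--Segel equation, using the relaxation enhancing flows of \cite{CKRZ}. Shear flows were treated in \cite{BH}, general flows with small dissipation time in \cite{IXZ}, and transport noise in \cite{FGL}. For liquid crystals, Chen, Wang, Wei and Yang \cite{CWWY} asked whether large-scale velocities can prevent concentration. They proved global existence on $\R^2$ near the Couette flow $(Ay,0)$ with $A$ large, both for the Ericksen--Leslie system and for the harmonic map heat flow into $S^2$. Their theorem requires an anisotropic norm of $|\pa_x|^{1/3}(d_{in}-e_1)$ to be at most $A^{-\delta}$, with $\delta>1$. In a different direction, Xiang \cite{X} prevented blow-up by boundary control for a family of corotational maps on the disc. We know of no earlier result in which advection suppresses blow-up for general initial maps.

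Two difficulties separate \eqref{HM} from the scalar models. A flow enhances dissipation by creating large gradients, and the nonlinearity in \eqref{HM} is quadratic in the gradient. Moreover, a smooth solution keeps its homotopy class, so in general it cannot be mixed into a neighborhood of a constant. We therefore do not try to make the solution decay. We use the flow to enhance diffusion by an amount that varies in space and is largest where the map is most concentrated.

\begin{defn}
A family $\cF$ of smooth divergence free vector fields on $M$ is \emph{rich} if, for some $r_\cF>0$, the $C^\infty$ closure of the Lie algebra generated by $\cF$ contains all smooth divergence free fields supported in a ball of radius $r_\cF$. A \emph{protocol} of duration $T>0$ is a finite sum
\[
u(t,x)=\sum_i\alpha_i(t)V_i(x),\qquad V_i\in\cF,\quad \alpha_i\in C_c^\infty((0,T)),
\]
in which the $\alpha_i$ have disjoint supports.
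\end{defn}

On any $M$, the divergence free fields supported in balls of a fixed small radius form a rich family. On $\T^m$, the $2m(m-1)$ shear flows
\begin{equation}\label{sines}
\cF_{\sin}=\{e_i\sin x_j,\ e_i\cos x_j:\ i\neq j\}
\end{equation}
form a rich family (Lemma \ref{lem:sines}). Our main result is the following.

\begin{theorem}\label{thm:HM}
Let $\cF$ be rich, let $k=\lfloor m/2\rfloor+2$, and let $L>0$. There are a constant $C_L$ and a finite list of protocols, depending only on $M,N,\beta,\cF$ and $L$, with the following property. For every $d_{in}\in C^\infty(M,N)$ with $\|d_{in}\|_{H^k}\le L$, some infinite concatenation $u$ of protocols from the list makes the solution of \eqref{HM} global and smooth, with
\[
\sup_{t\ge0}\|d(t)\|_{H^k}\le C_L,\qquad \sup_{t\ge0}\|d(t)\|_{C^s}<\infty\quad\text{for all } s.
\]
\end{theorem}

In particular, $u$ and each of its derivatives are bounded on $[0,\infty)\times M$ in terms of $L$. For the coupled system, define the spaces
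\[
\cE=\operatorname{span}\na^\perp\{\sin x_1,\cos x_1,\sin(x_1+x_2),\cos(x_1+x_2)\}\quad(m=2),\qquad \cE=\operatorname{span}\cF_{\sin}\quad(m=3).
\]
They have dimensions $4$ and $12$.

\begin{theorem}\label{thm:EL}
Let $m\in\{2,3\}$ and $L>0$. There is a constant $C_L$ with the following property. Let $v_{in}$ be smooth, divergence free and of mean zero, let $d_{in}\in C^\infty(\T^m,S^2)$, and suppose that $\|v_{in}\|_{H^3}+\|d_{in}\|_{H^4}\le L$. Then there is $f\in C^\infty([0,\infty);\cE)$ such that the solution of \eqref{EL} with these data is global and smooth, and
\[
\sup_{t\ge0}\big(\|f(t)\|_{L^2}+\|v(t)\|_{H^3}+\|d(t)\|_{H^4}\big)\le C_L .
\]
\end{theorem}

\begin{rmk}
There is no assumption of smallness, symmetry, curvature or topology. Concentration in infinite time is excluded together with blow-up in finite time. Thus, on the torus, forcing at the largest scales is enough to give a positive answer to the question of \cite{CWWY} for all data, also in three dimensions.
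\end{rmk}

\begin{rmk}
The flow is a feedback: at the end of each protocol, the current state determines the next one. In \cite{CWWY} the flow is prescribed and the domain is $\R^2$, so that theorem is not a special case of ours. For $\beta=0$, any finite set of initial maps can be handled by one common flow; apply Theorem \ref{thm:HM} to the target $N\times\dots\times N$. We do not know whether one flow can serve the whole ball $\|d_{in}\|_{H^k}\le L$. The proof uses compactness and gives no explicit bound for the amplitude of $u$.
\end{rmk}

\begin{rmk}
The idea of modifying the Dirichlet energy so that concentration becomes expensive is due to Sacks and Uhlenbeck \cite{SU}; the corresponding flow is studied in \cite{HY}. On surfaces, finite time bubbling can also be removed by coupling the map to an evolving domain metric \cite{BR,P}. These works change the equation. Here the equation and the metric are given, and the modified energy has to be produced by transport alone. The proof of Theorem \ref{thm:EL} also uses the saturation method of Agrachev and Sarychev \cite{AS}, with short pulses as in \cite{GHM}.
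\end{rmk}

\subsection{Notations}

\subsubsection{Miscellaneous}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Constants may always depend on $M,N,\beta$ and on orders of differentiation. They do not depend on the scale $r$ introduced below unless we say so. The ball $B_\rho\subset\R^m$ is centered at the origin. Repeated coordinate indices are summed. Throughout, $k=\lfloor m/2\rfloor+2$, so that $k\ge3$ and $H^k\subset C^1$.

\subsubsection{Norms at scale $r$}
There is $r_0\in(0,1]$ such that every point of $M$ is the center of a chart onto $B_{10r_0}$ with these properties: the Riemannian measure is Lebesgue measure, $\frac14I\le(g_{ij})\le4I$, and all derivatives of $g_{ij}$ and of the transition maps are bounded uniformly in the center. To obtain such a chart, take normal coordinates and replace $x_1$ by $\int_0^{x_1}\sqrt{\det g}\,(s,x_2,\dots,x_m)\,ds$.

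For $r\le r_0$, fix a maximal $r$-separated set $z_1,\dots,z_J\in M$. Let $Q_l(\rho)$ be the set $\{|x|<\rho r\}$ in the chart centered at $z_l$. The sets $Q_l(2)$ cover $M$. By volume comparison, a geodesic ball of radius $\rho r$, $\rho\ge1$, contains at most $C\rho^m$ of the points $z_l$.

For a map $d$ on $M$, put $d_l(y)=d(ry)$ in the chart at $z_l$. Fix $\chi\in C_c^\infty(B_3;[0,1])$ with $\chi=1$ on $B_2$. For $s\ge1$ define
\[
Y_{l,s}(d)=\sum_{1\le|\alpha|\le s}\int\chi^2|\pa^\alpha d_l|^2dy,\qquad \cH_s(d)=\sum_{l=1}^JY_{l,s}(d).
\]
The rescaled transition maps have derivatives bounded independently of $r$, and each $Q_l(3)$ meets a bounded number of the sets $Q_{l'}(2)$. Hence
\begin{equation}\label{overlap}
\|\na d_l\|^2_{H^{s-1}(B_3)}\lesssim\max_{l'}Y_{l',s}(d).
\end{equation}
Also, $\cH_s(d)$ is comparable to $\|\na d\|^2_{H^{s-1}(M)}$, with constants depending on $r$.

\medskip
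Section \ref{sec:boot} sets up a bootstrap and reduces Theorem \ref{thm:HM} to three propositions. Section \ref{sec:diff} constructs the enhanced diffusivities. Section \ref{sec:sob} contains the Sobolev estimates, and Section \ref{sec:energy} the estimate of the modified energy. Section \ref{sec:avg} closes the bootstrap by averaging. Section \ref{sec:EL} proves Theorem \ref{thm:EL}.

\section{Bootstrap}\label{sec:boot}

We work in Lagrangian coordinates. Write $\tau(d)=\Delta d+g^{ij}\Gamma(d)(\pa_id,\pa_jd)$, where $-\Gamma$ is the second fundamental form of $N$, extended to a smooth compactly supported family of bilinear maps on $\R^n$. For a smooth symmetric tensor field $a=(a^{ij})$, set
\[
E_a(d)=\frac12\int_Ma^{ij}\pa_id\cdot\pa_jd,\qquad \tau_a(d)=\dv(a\na d)+a^{ij}\Gamma(d)(\pa_id,\pa_jd).
\]
The measure and the divergence are always those of $g$. If $d$ takes values in $N$, then $\tau_a(d)$ is the tangential part of $\dv(a\na d)$, and
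\begin{equation}\label{variation}
DE_a(d)[\xi]=-\int_M\tau_a(d)\cdot\xi\qquad\text{for $\xi$ tangent to $N$ along $d$.}
\end{equation}
Let $\cA(p)\xi=\xi+\beta\,p\times\xi$, and define, for all $\R^n$-valued maps,
\begin{equation}\label{Ta}
\cT_a(d)=\dv\big(\cA(d)\,a\na d\big)+a^{ij}\Gamma(d)(\pa_id,\pa_jd).
\end{equation}
This expression is linear in $a$. Since $a$ is symmetric, $\cT_a(d)=\tau_a(d)+\beta\,d\times\tau_a(d)$ when $d$ takes values in $N$.

For a volume preserving diffeomorphism $\phi$ of $M$, put $a_\phi=(\phi^*g)^{-1}$. Let $X_t$ be the flow of $u$. The metric $X_t^*g$ has the same measure as $g$. Therefore $d$ solves \eqref{HM} if and only if $w(t)=d(t)\circ X_t$ solves
\begin{equation}\label{Lag}
\pa_tw=\cT_{b(t)}(w)
\end{equation}
with $b(t)=a_{X_t}$.

For any smooth positive definite $b(t)$, the system \eqref{Lag} is strongly parabolic, and we use its standard local theory (see \cite[Chapter 15]{T} and \cite{LW}). A smooth $N$-valued datum has a unique smooth solution. This solution takes values in $N$ and continues as long as its $H^k$ norm is bounded. For $b=g^{-1}$ and data bounded in $H^k$, the solutions exist and are bounded in $H^k$ on a common interval $[0,t_0]$, and their values at $t_0$ are bounded in every $H^s$.

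Fast switching between several maps $\phi$ will replace $b(t)$ by a convex combination of the tensors $a_\phi$. Although each $a_\phi$ has the same determinant as $g^{-1}$, such a combination can be large in all directions. Let $\cG$ be the group generated by the flows of the fields in $\cF$, and set
\[
h_j(x)=1+r^{-m}\Big(1+\frac{\dist(x,z_j)}r\Big)^{-m-1},\qquad 1\le j\le J.
\]

\begin{pro}\label{pro:weights}
For every sufficiently small $r$ there are finitely many maps $\phi_1,\dots,\phi_I\in\cG$, and convex combinations $a_1,\dots,a_J$ of the tensors $a_{\phi_i}$, such that
\begin{equation}\label{weights}
a_j\gtrsim h_j\,g^{-1},\qquad |\na^pa_j|\lesssim r^{-p}h_j\quad(0\le p\le k).
\end{equation}
The implicit constants depend only on $M$.
\end{pro}

For each $r$ we fix such a choice. Each $\phi_i$ is the endpoint of the flow $(X^i_\sigma)_{0\le\sigma\le1}$ of a protocol of duration one. Let $\cB$ be the convex hull of all the tensors $a_{X^i_\sigma}$. It is bounded in every $C^s$ and uniformly positive definite, with constants depending on $r$. We call a protocol of duration $T$ \emph{admissible} if $X_T=\mathrm{id}$ and every $X_t$ is one of the maps $X^i_\sigma$. For such a protocol, $b(t)\in\cB$ and $d(T)=w(T)$.

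The modified energy is a smoothed maximum of the energies $E_{a_j}$:
\begin{equation}\label{Phi}
\Phi(d)=\frac1J\log\sum_{j=1}^Je^{JE_{a_j}(d)},\qquad \max_jE_{a_j}(d)\le\Phi(d)\le1+\max_jE_{a_j}(d).
\end{equation}
We have $\int_Mh_j\lesssim1$, and $h_l\gtrsim r^{-m}$ on $Q_l(3)$. So \eqref{weights} gives, uniformly in $r$,
\begin{equation}\label{PhiBounds}
\Phi(d)\lesssim1+\|\na d\|_{L^\infty}^2,\qquad \max_l\|\na d_l\|^2_{L^2(B_3)}\lesssim r^2\,\Phi(d).
\end{equation}
Thus a bound on $\Phi$ makes the scale invariant energy small on all balls of radius $r$.

For constants $\lambda$ and $R=(R_s)_{s\ge1}$, let $\cK(R)$ be the set of $d\in C^\infty(M,N)$ satisfying the following hypotheses.
\begin{subequations}

(1) Modified energy estimate:
\begin{equation}\label{H1}
\Phi(d)\le\lambda.
\end{equation}

(2) Local $H^k$ estimate:
\begin{equation}\label{H2}
\max_lY_{l,k}(d)\le1.
\end{equation}

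(3) Higher order estimates:
\begin{equation}\label{H3}
\cH_s(d)\le R_s\qquad\text{for all }s\ge1.
\end{equation}
\end{subequations}
The set $\cK(R)$ is closed and bounded in $C^\infty$, hence compact. By \eqref{overlap} and Sobolev embedding, there is $G=G(r)$ such that \eqref{H2} implies $\|\na d\|_{L^\infty}\le G-1$.

One suitable protocol improves the first two hypotheses.

\begin{pro}\label{pro:step}
For every $\Lambda\ge1$ there is $r(\Lambda)>0$ such that the following holds for each $r\le r(\Lambda)$ and almost every $\lambda<\Lambda$. If $d_*\in C^\infty(M,N)$ satisfies \eqref{H1} and \eqref{H2}, then there are an admissible protocol, of some duration $T$, and an $H^k$-open neighborhood $\cO$ of $d_*$ in $C^\infty(M,N)$, such that for all $w(0)\in\cO$ the solution of \eqref{Lag} exists on $[0,T]$ and
\[
\sup_{0\le t\le T}\|\na w(t)\|_{L^\infty}\le G,\qquad \Phi(w(T))<\lambda,\qquad\max_lY_{l,k}(w(T))<1 .
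\]
\end{pro}

The third hypothesis propagates regardless of the speed of switching.

\begin{pro}\label{pro:high}
There are constants $c_s,\rho_s>0$, depending on $r$, $\cB$ and $G$, such that every smooth $N$-valued solution of \eqref{Lag} with $b(t)\in\cB$ and $\|\na w(t)\|_{L^\infty}\le G$ satisfies
\begin{equation}\label{high}
\frac d{dt}\cH_s(w)\le c_s\big(\rho_s^{1+1/s}-\cH_s(w)^{1+1/s}\big),\qquad s\ge1.
\end{equation}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:HM}]
The first protocol is $u=0$ on an interval $[0,t_0(L)]$. It takes all the data under consideration into a set $\cD$ that is bounded in $C^\infty$.

By \eqref{PhiBounds}, we can choose $\Lambda\ge1$, independent of $r$, with $\Phi\le\Lambda-1$ on $\cD$. Since $Y_{l,k}(d)\lesssim r^2\|d\|_{C^k}^2$, we can then choose $r\le r(\Lambda)$ so that \eqref{H2} holds on $\cD$. Choose $\lambda\in(\Lambda-1,\Lambda)$ for which Proposition \ref{pro:step} holds, and put $R_s=\max\{\rho_s,\sup_\cD\cH_s\}$. Then $\cD\subset\cK(R)$.

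By compactness, finitely many of the neighborhoods $\cO$ from Proposition \ref{pro:step} cover $\cK(R)$. Add their protocols to the list. The protocol attached to $\cO$ maps $\cO\cap\cK(R)$ into $\cK(R)$. Indeed, \eqref{H1} and \eqref{H2} hold at the final time by Proposition \ref{pro:step}, and $w(t)$ satisfies \eqref{H3} throughout by \eqref{high}, because $R_s\ge\rho_s$.

We may therefore repeat this step indefinitely. The list is finite, so the durations are bounded below and the solution is global. During each step $d(t)=w(t)\circ X_t^{-1}$, where $w(t)$ satisfies \eqref{H3} and $X_t$ lies in a fixed compact family of diffeomorphisms. This gives the stated bounds.
\end{proof}

\begin{rmk}
The order of the choices is
\[
L\ \Rightarrow\ \Lambda\ \Rightarrow\ r\ \Rightarrow\ a_j,\cB,G\ \Rightarrow\ \lambda,\rho_s,R_s\ \Rightarrow\ \text{the protocols}.
\]
It is essential that the constants in \eqref{weights} do not depend on $r$, and that $\cB$ does not depend on the speed of switching.
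\end{rmk}

\section{Enhanced diffusivities \eqref{weights}}\label{sec:diff}

We first note that $\cG$ approximates all flows with small support.

\begin{lem}\label{lem:closure}
If $V$ is smooth, divergence free and supported in a ball of radius $r_\cF$, then its flow $e^{tV}$ belongs to the $C^\infty$ closure $\overline\cG$ for all $t$.
\end{lem}

\begin{proof}
Let $\mathfrak h$ be the set of smooth fields whose flows lie in the group $\overline\cG$. It is closed, is invariant under scalar multiplication, and contains $\cF$. On a closed manifold, $(e^{tV/\nu}e^{tW/\nu})^\nu\to e^{t(V+W)}$ in $C^\infty$ as $\nu\to\infty$ \cite[Corollary 3.12]{NS}. So $\mathfrak h$ is a vector space. If $V,W\in\mathfrak h$, then $(e^{tV})_*W\in\mathfrak h$ by conjugation. Differentiating at $t=0$ gives $[V,W]\in\mathfrak h$. Hence $\mathfrak h$ contains the closure of the Lie algebra generated by $\cF$.
\end{proof}

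\begin{proof}[Proof of Proposition \ref{pro:weights}]
Let $\mathcal C$ be the $C^\infty$ closure of the convex hull of $\{a_\phi:\phi\in\cG\}$. It suffices to find $a_j\in\mathcal C$ satisfying \eqref{weights}. Indeed, since $h_j\ge1$ and $r\le1$, these inequalities survive a sufficiently small $C^k$ perturbation at the cost of a factor two.

\textbf{First step: a vortex.} Fix a nonzero $\omega\in C_c^\infty((0,1))$. Let $\psi^K$ be the time $K$ map of the divergence free field $\omega(|y|^2)(-y_2,y_1,0,\dots,0)$ on $\R^m$. It rotates $(y_1,y_2)$ by the angle $K\omega(|y|^2)$, and it is the identity outside a compact subset of $B_1$. With the Hilbert--Schmidt norm, the quantity
\[
\int_{B_1}|(D\psi^K(y))^{-1}|^2dy=\int_{B_1}|D\psi^{-K}(y)|^2dy
\]
is continuous in $K$, equals $m|B_1|$ at $K=0$, and tends to infinity with $K$. For small $r$, we choose $K$ so that it equals $r^{-m}$. For $O\in O(m)$, put $\psi_O(y)=O\psi^K(O^{-1}y)$ and $P_O(y)=(D\psi_O(y))^{-1}$. Averaging with respect to Haar probability measure gives
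\begin{equation}\label{iso}
\int_{O(m)}\int_{B_1}P_OP_O^\top\,dy\,dO=\frac{r^{-m}}m\,I .
\end{equation}

\textbf{Second step: averaging over the position of the vortex.} In the chart at $z_l$, let
\[
\phi_{l,O,\zeta}(x)=r\zeta+r\psi_O(x/r-\zeta),\qquad|\zeta|\le4,
\]
extended by the identity. This is the time one map of a divergence free field supported in $Q_l(5)$. For $10r<r_\cF$ it belongs to $\overline\cG$, by Lemma \ref{lem:closure}. Fix a probability density $\vartheta\in C_c^\infty(B_4)$ that is positive on $\overline{B_3}$. Then
\[
b_l=\int_{O(m)}\int a_{\phi_{l,O,\zeta}}\,\vartheta(\zeta)\,d\zeta\,dO
\]
belongs to $\mathcal C$, and $b_l-g^{-1}$ has compact support in $Q_l(5)$. In coordinates, $a_\phi=(D\phi)^{-1}(g^{-1}\circ\phi)(D\phi)^{-\top}$. The substitution $y=x/r-\zeta$ gives
\[
b_l(x)=\int_{O(m)}\int\vartheta(x/r-y)\,P_O(y)\,g^{-1}\big(x+r(\psi_O(y)-y)\big)\,P_O(y)^\top\,dy\,dO .
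\]
In this formula, derivatives in $x$ fall only on $\vartheta$ and $g^{-1}$. Also $P_O=I$ outside $B_1$, and $\vartheta(x/r-y)\gtrsim1$ when $|x|<2r$ and $y\in B_1$. Hence \eqref{iso} yields
\begin{equation}\label{bl}
|\na^pb_l|\lesssim r^{-m-p}\ \text{ on }M\quad(0\le p\le k),\qquad b_l\gtrsim r^{-m}g^{-1}\ \text{ on }Q_l(2).
\end{equation}

\textbf{Third step: adding a tail.} Define
\[
a_j=\sum_lp_{jl}\,b_l,\qquad p_{jl}=\gamma_j^{-1}\Big(1+\frac{\dist(z_j,z_l)}r\Big)^{-m-1},
\]
where $\gamma_j$ is chosen so that $\sum_lp_{jl}=1$. The bound on the number of points $z_l$ in a ball shows that $\gamma_j\approx1$.

Fix $x\in M$ and put $q=(1+\dist(x,z_j)/r)^{-m-1}$. The number of indices $l$ with $x\in Q_l(5)$ is bounded, and $p_{jl}\approx q$ for each of them. Their total weight $\mu\in(0,1]$ therefore satisfies $\mu\approx q$. At least one of these indices has $x\in Q_l(2)$. For all other indices, $b_l=g^{-1}$ near $x$. By \eqref{bl},
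\[
a_j(x)\ge\big(1-\mu+c\mu r^{-m}\big)g^{-1}\gtrsim(1+qr^{-m})\,g^{-1},\qquad|\na^pa_j(x)|\lesssim r^{-p}(1+qr^{-m}).
\]
Since $h_j(x)=1+qr^{-m}$, this is \eqref{weights}.
\end{proof}

\section{Sobolev estimates \eqref{H2} and \eqref{H3}}\label{sec:sob}

Both estimates follow from one local inequality. For a map $D$ on $B_3$, write
\[
Z_s(D)=\sum_{1\le|\alpha|\le s}\int\chi^2|\na\pa^\alpha D|^2dy .
\]
For a matrix field $A$ on $B_3$, let $\cT_A$ denote \eqref{Ta} with the Euclidean divergence.

\begin{lem}\label{lem:basic}
Let $s\ge1$ and $\kappa\ge1$. Let $A$ be a smooth symmetric matrix field on $B_3$ with $A\ge\kappa^{-1}I$ and $\|A\|_{C^s}\le\kappa$. Let $D:\overline{B_3}\to N$ be smooth, with $|\na D|\le\kappa$. Then
\[
2\sum_{1\le|\alpha|\le s}\int\chi^2\,\pa^\alpha D\cdot\pa^\alpha\cT_A(D)\,dy\le-\kappa^{-1}Z_s(D)+C(\kappa,s)\big(1+\|\na D\|^2_{H^{s-1}(B_3)}\big).
\]
\end{lem}

\begin{proof}
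Put $S=1+\|\na D\|_{H^{s-1}(B_3)}$ and
\[
F=A^{ij}\Gamma(D)(\pa_iD,\pa_jD),\qquad F^i_\alpha=\pa^\alpha\big(\cA(D)A^{ij}\pa_jD\big)-\cA(D)A^{ij}\pa_j\pa^\alpha D .
\]
Both $D$ and $\na D$ are bounded. So Moser's product, composition and commutator estimates give
\[
\|F\|_{H^{s-1}(B_3)}+\|F^i_\alpha\|_{L^2(B_3)}\le C(\kappa,s)\,S\qquad(|\alpha|\le s).
\]
Write $\alpha=\alpha'+e_p$. After one integration by parts, the integral with index $\alpha$ becomes
\[
-\int\pa_i(\chi^2\pa^\alpha D)\cdot\big(\cA(D)A^{ij}\pa_j\pa^\alpha D+F^i_\alpha\big)-\int\pa_p(\chi^2\pa^\alpha D)\cdot\pa^{\alpha'}F .
\]
By symmetry of $A$, we have $A^{ij}\pa_i\pa^\alpha D\cdot(D\times\pa_j\pa^\alpha D)=0$, so $\beta$ does not enter the leading term. The sum over $\alpha$ is thus at most $-\kappa^{-1}Z_s+CS(Z_s^{1/2}+S)$. Young's inequality completes the proof.
\end{proof}

\subsection{The local $H^k$ estimate}

The next lemma plays the role of an $\ep$-regularity theorem. At scale $r$, every convex combination of the $a_j$ is a constant multiple of a uniformly elliptic tensor with bounded derivatives. The multiple may be very large, but it does not affect the sign of a time derivative.

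\begin{lem}\label{lem:inward}
For every $\Lambda\ge1$ there is $r(\Lambda)>0$ with the following property. Let $r\le r(\Lambda)$, and let $d\in C^\infty(M,N)$ satisfy $\Phi(d)\le\Lambda$ and \eqref{H2}. If $Y_{l,k}(d)=1$, then
\[
DY_{l,k}(d)[\cT_a(d)]<0
\]
for every convex combination $a=\sum_j\theta_ja_j$.
\end{lem}

\begin{proof}
Put $\mu=\sum_j\theta_jh_j(z_l)$, and let $A(y)=\mu^{-1}a(ry)$ in the chart at $z_l$. On $Q_l(3)$ we have $h_j\approx h_j(z_l)$ for every $j$. By \eqref{weights}, $A\gtrsim I$ and $\|A\|_{C^k(B_3)}\lesssim1$. By \eqref{H2}, \eqref{overlap} and Sobolev embedding,
\[
\|\na d_l\|_{H^{k-1}(B_3)}+\|\na d_l\|_{L^\infty(B_3)}\lesssim1.
\]
Since $(\cT_a(d))_l=\mu r^{-2}\cT_A(d_l)$, Lemma \ref{lem:basic} gives
\begin{equation}\label{DY}
DY_{l,k}(d)[\cT_a(d)]\le\mu r^{-2}\big(C-c\,Z_k(d_l)\big).
\end{equation}
Here $c,C>0$ are independent of $r$, $\Lambda$, $\theta$ and $d$.

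It remains to show that $Z_k(d_l)$ is large. Put $\ep=\|\na d_l\|_{L^2(B_3)}$. By \eqref{PhiBounds}, $\ep\lesssim r\Lambda^{1/2}$. Interpolation between $L^2$ and $H^{k-1}$ gives $\|\na d_l\|_{H^{k-2}(B_3)}\lesssim\ep^{1/(k-1)}$. For $\alpha=\alpha'+e_p$ with $2\le|\alpha|\le k$, it follows that
\[
\int\chi^2|\pa^\alpha d_l|^2=-\int\pa^{\alpha'}d_l\cdot\pa_p(\chi^2\pa^\alpha d_l)\lesssim\ep^{1/(k-1)}\big(1+Z_k(d_l)^{1/2}\big).
\]
Summing over $\alpha$, we obtain
\[
1=Y_{l,k}(d)\le\ep^2+C\ep^{1/(k-1)}\big(1+Z_k(d_l)^{1/2}\big).
\]
If $r\Lambda^{1/2}$ is small enough, this forces the right side of \eqref{DY} to be negative.
\end{proof}

\subsection{The higher order estimates}

\begin{proof}[Proof of Proposition \ref{pro:high}]
In this proof, constants depend on $r$, $\cB$, $G$ and $s$. Apply Lemma \ref{lem:basic} in each chart, with $D=w_l$ and $A(y)=r^{-2}b(t,ry)$, and sum over $l$. Since $\cH_{s+1}(w)\le\cH_1(w)+\sum_lZ_s(w_l)$, we get
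\[
\frac d{dt}\cH_s\le-c\,\cH_{s+1}+C(1+\cH_s).
\]
The map $w$ is bounded in $L^2$. Interpolating $H^s$ between $L^2$ and $H^{s+1}$ gives $\cH_s^{1+1/s}\le C(1+\cH_{s+1})$. Young's inequality now gives $\frac d{dt}\cH_s\le C-c\,\cH_s^{1+1/s}$, which is \eqref{high}.
\end{proof}

\section{Modified energy estimate \eqref{H1}}\label{sec:energy}

To a map $d$ we associate the diffusivity
\[
a(d)=\sum_j\theta_j(d)\,a_j,\qquad\theta_j(d)=\frac{e^{JE_{a_j}(d)}}{\sum_ie^{JE_{a_i}(d)}} .
\]
It is a convex combination of the $a_j$ that favors the largest energies. By \eqref{variation} and \eqref{Phi}, the $L^2$ gradient of $\Phi$ on $N$-valued maps is $-\tau_{a(d)}(d)$. The term containing $\beta$ is pointwise orthogonal to this gradient, so
\begin{equation}\label{descent}
D\Phi(d)[\cT_{a(d)}(d)]=-\|\tau_{a(d)}(d)\|_{L^2}^2 .
\end{equation}
To absorb the averaging error we need strict decrease on the level set $\{\Phi=\lambda\}$. Call $d\in C^\infty(M,N)$ \emph{critical} if $\tau_{a(d)}(d)=0$. The next lemma is the usual Morse--Sard argument for functionals with Fredholm gradient.

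\begin{lem}\label{lem:sard}
For fixed $r$, the set of values of $\Phi$ at critical maps has Lebesgue measure zero.
\end{lem}

\begin{proof}
Since $H^k$ is separable, it suffices to consider the critical maps in some $H^k$-neighborhood of a given critical map $d_*$. Let $V=d_*^*TN$, let $P_*$ be the pointwise orthogonal projection onto $V$, and let $\pi$ be the nearest point projection onto $N$. The maps $d^\xi=\pi(d_*+\xi)$, with $\xi$ near zero in $H^k(V)$, parametrize a neighborhood of $d_*$ in $H^k(M,N)$.

The function $\varphi(\xi)=\Phi(d^\xi)$ is $C^\infty$. Its derivative is $D\varphi(\xi)[\eta]=\langle\Psi(\xi),\eta\rangle_{L^2}$, where
\[
\Psi(\xi)=-P_*\,D\pi(d_*+\xi)^\top\,\tau_{a(d^\xi)}(d^\xi).
\]
As $k>m/2+1$, this is a $C^\infty$ map from a neighborhood of zero in $H^k(V)$ to $H^{k-2}(V)$. Its derivative at zero is the sum of the elliptic operator $\eta\mapsto-P_*\dv(a(d_*)\na\eta)$, a differential operator of order at most one, and a finite rank operator arising from the derivatives of the $\theta_j$. Hence $D\Psi(0)$ is Fredholm.

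Let $\mathsf P$ be a bounded projection of $H^{k-2}(V)$ onto the range of $D\Psi(0)$. By the implicit function theorem, near zero the set $\Sigma=\{\mathsf P\Psi=0\}$ is a finite dimensional $C^\infty$ submanifold. If $\xi$ is small and $d^\xi$ is critical, then $\Psi(\xi)=0$. So $\xi$ lies in $\Sigma$ and is a critical point of $\varphi|_\Sigma$. Sard's theorem for $\varphi|_\Sigma$ gives the result.
\end{proof}

\section{Averaging and proof of Proposition \ref{pro:step}}\label{sec:avg}

\begin{lem}\label{lem:avg}
Let $a=\sum_ip_ia_{\phi_i}$ be a convex combination, and let $\bar d$ be a smooth $N$-valued solution of $\pa_t\bar d=\cT_a(\bar d)$ on $[0,T]$. For every sufficiently small $\ep>0$ there is an admissible protocol of duration $T$ with the following property. If $w(0)\in C^\infty(M,N)$ and $\|w(0)-\bar d(0)\|_{H^k}<\ep$, then the solution of \eqref{Lag} exists on $[0,T]$, and
\[
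\sup_{0\le t\le T}\|w(t)-\bar d(t)\|_{H^k}\le C\ep .
\]
The constant $C$ depends on $\bar d$, $T$ and $\cB$, but not on $\ep$.
\end{lem}

\begin{proof}
Constants in this proof depend on $\bar d$, $T$ and $\cB$. Construct a protocol of duration one as follows. For $i=1,\dots,I$ in turn, move from the identity to $\phi_i$ along the path $X^i$, rest there for time $(1-\ep)p_i$, and return along the same path. Speed up the motions so that together they take time $\ep$. Repeat this cycle $\lceil1/\ep\rceil$ times, and rescale time so that the total duration is $T$. The result is an admissible protocol.

The mean of $b(t)=a_{X_t}$ over each cycle is $a+O(\ep)$ in $C^{k+2}$, and each cycle lasts at most $\ep T$. Therefore
\[
\tilde b(t)=\int_0^t(b(t')-a)\,dt'\qquad\text{satisfies}\qquad\sup_{0\le t\le T}\|\tilde b(t)\|_{C^{k+2}}\lesssim\ep .
\]
Define the $\R^n$-valued approximate solution $W=\bar d+\cT_{\tilde b}(\bar d)$. Then $\|W-\bar d\|_{H^{k+1}}\lesssim\ep$. Since \eqref{Ta} is linear in the tensor,
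\[
\pa_tW-\cT_b(W)=\cT_b(\bar d)-\cT_b(W)+D\cT_{\tilde b}(\bar d)[\pa_t\bar d].
\]
The right side is $O(\ep)$ in $H^{k-1}$.

Put $e=w-W$. As long as $\|e\|_{H^k}\le1$, the algebra property of $H^{k-1}$ and $H^k$ gives
\[
\pa_te=\dv\big(\cA(w)\,b\na e\big)+F,\qquad\|F\|_{H^{k-1}}\lesssim\|e\|_{H^k}+\ep .
\]
Here $F$ consists of $\dv((\cA(w)-\cA(W))b\na W)$, the difference of the two terms containing $\Gamma$, and the error above. The coefficient $\cA(w)b$ is bounded in $H^k$. So its commutators with derivatives of order at most $k$, applied to $\na e$, are bounded in $L^2$ by $C\|e\|_{H^k}$. The skew part of $\cA$ drops out of the leading term, as in Lemma \ref{lem:basic}. The $H^k$ energy estimate is thus
\[
\frac d{dt}\|e\|_{H^k}^2+c\|\na e\|_{H^k}^2\lesssim\|e\|_{H^k}^2+\ep^2 .
\]
No time derivative of $b$ has been used. By Gronwall's inequality, $\|e\|_{H^k}\lesssim\ep$. For small $\ep$ this improves the assumption $\|e\|_{H^k}\le1$, so the solution and the estimate extend to $[0,T]$.
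\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:step}]
Take $r(\Lambda)$ from Lemma \ref{lem:inward}. Let $\lambda<\Lambda$ lie outside the null set of Lemma \ref{lem:sard}. Freeze the tensor $a=a(d_*)$, and let $\bar d$ be the local solution of $\pa_t\bar d=\cT_a(\bar d)$ with $\bar d(0)=d_*$. Consider the finitely many smooth functions
\[
\Phi(\bar d(t))-\lambda,\qquad Y_{l,k}(\bar d(t))-1\quad(1\le l\le J).
\]
Each is nonpositive at $t=0$. If the first vanishes there, then $d_*$ is not critical, and its derivative is negative by \eqref{descent}. If one of the others vanishes, its derivative is negative by Lemma \ref{lem:inward}. Hence all of them are negative on some interval $(0,T]$. In particular, $\|\na\bar d\|_{L^\infty}\le G-1$ on $[0,T]$.

The quantities $\Phi$, $Y_{l,k}$ and $\|\na\cdot\|_{L^\infty}$ are continuous on $H^k$. The conclusion follows from Lemma \ref{lem:avg} with $\ep$ small, where $\cO$ is the $H^k$-ball of radius $\ep$ about $d_*$.
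\end{proof}

This completes the proof of Theorem \ref{thm:HM}.

\section{The Ericksen--Leslie system}\label{sec:EL}

In this section $M=\T^m$ with $m\in\{2,3\}$, so $k=3$. We take $N=S^2$, $\beta=0$ and $\cF=\cF_{\sin}$. We first show that the set $\cK(R)$ can be approached again after a small error. We then show that the fluid can carry out any protocol up to a small error.

\subsection{Return to the bootstrap set}

\begin{lem}\label{lem:return}
Let $\cD\subset C^\infty(M,N)$ be bounded in $C^\infty$. There are a compact set $\cK\subset C^\infty(M,N)$ containing $\cD$, and $\delta_0>0$, with the following property. If $d\in C^\infty(M,N)$, $\dist_{H^3}(d,\cK)<\delta_0$ and $\ep>0$, then some protocol takes $d$, through a smooth solution of \eqref{HM}, to a map whose $H^4$-distance from $\cK$ is less than $\ep$.
\end{lem}

\begin{proof}
Let $\cK=\cK(R)$ be the set constructed from $\cD$ in the proof of Theorem \ref{thm:HM}. The finitely many open sets $\cO$ that cover it also cover its $\delta_0$-neighborhood in $H^3$, for some $\delta_0>0$. So one protocol takes $d$ to a smooth map $d'$ satisfying \eqref{H1} and \eqref{H2}.

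Put $R'_s=\max\{R_s,\cH_s(d')\}$. The covering argument for $\cK(R')$ gives a global solution starting from $d'$, which lies in $\cK(R')$ at the end $t_i$ of each protocol, and $t_i\to\infty$. Inequality \eqref{high} holds for all time along the Lagrangian solution. Hence $\limsup_i\cH_s(d(t_i))\le\rho_s\le R_s$ for each $s$. By compactness of $\cK(R')$, a subsequence of $d(t_i)$ converges in $C^\infty$, and its limit lies in $\cK$.
\end{proof}

\subsection{Control of the velocity}

Let $H^s_\sigma$ be the space of mean zero, divergence free $H^s$ fields, let $\Pi$ be the Leray projection, and put $\mathsf B(v)=\Pi(v\cdot\na v)$. For $z=(v,d)\in\cX_s:=H^s_\sigma\times H^{s+1}$, the system \eqref{EL} reads
\[
\pa_tz=\Delta z+\mathcal Q(z)+(f,0),\qquad\mathcal Q(z)=\big(-\mathsf B(v)-\Pi\dv(\na d\odot\na d),\ -v\cdot\na d+|\na d|^2d\big).
\]
For $s\ge3$, the map $\mathcal Q:\cX_s\to\cX_{s-1}$ is a continuous polynomial of degree three. Duhamel's formula therefore gives local existence and smoothing, uniformly on bounded subsets of $\cX_3$. It also gives continuous dependence in $\cX_3$ on every compact interval of existence.

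A \emph{state} is a smooth pair $(v,d)\in\cX_3$ with $|d|=1$. For states $z,z'$, write $z\rightsquigarrow z'$ if for every $\ep>0$ there are $T>0$ and $f\in C_c^\infty((0,T);\cE)$ such that the solution starting from $z$ exists on $[0,T]$ and ends within $\ep$ of $z'$ in $\cX_3$. This relation is closed under limits in $z'$. By continuous dependence, it is transitive.

We use the following known algebraic fact. Put $\cE_0=\cE$, and let $\cE_{j+1}$ be the largest vector space all of whose elements are finite sums $\eta-\sum_i\mathsf B(\zeta_i)$ with $\eta,\zeta_i\in\cE_j$. Then
\begin{equation}\label{sat}
\bigcup_j\cE_j\ \text{ is dense in }H^3_\sigma .
\end{equation}
For $m=2$ this is the saturating set of four modes in \cite{AS}, for which the union contains every Fourier mode. For $m=3$ it is \cite[Theorem 4.1]{N}, applied to the generators $e_1,e_2,e_3$ of $\mathbb Z^3$.

\begin{lem}\label{lem:reset}
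For any two states with the same director, $(v,d)\rightsquigarrow(v',d)$.
\end{lem}

\begin{proof}
Let $\zeta$ be smooth, divergence free and of mean zero, let $\eta\in\cE$, and let $\alpha\in C_c^\infty((0,1))$ have integral one. Let $z$ solve \eqref{EL} with datum $(v+\delta^{-1/2}\zeta,d)$ and force $\delta^{-1}\alpha(t/\delta)\eta$. Then $\tilde z(\sigma)=(\tilde v,\tilde d)=z(\delta\sigma)-(\delta^{-1/2}\zeta,0)$ satisfies
\[
\pa_\sigma\tilde z=(\alpha\eta-\mathsf B(\zeta),0)+\delta^{1/2}\big(\Delta\zeta-\Pi(\zeta\cdot\na\tilde v+\tilde v\cdot\na\zeta),\,-\zeta\cdot\na\tilde d\big)+\delta\big(\Delta\tilde z+\mathcal Q(\tilde z)\big).
\]
In the $\cX_5$ energy estimate, transport by $\zeta$ loses no derivative. The derivative lost in $\delta\mathcal Q$ is absorbed by $\delta\Delta$. For $\delta\le1$ we obtain
\[
\frac d{d\sigma}\|\tilde z\|_{\cX_5}^2\le C(1+\|\tilde z\|_{\cX_5}^2)+C\delta(1+\|\tilde z\|_{\cX_5})^6 .
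\]
So for small $\delta$ the solution exists for $0\le\sigma\le1$, and $\tilde z$ is bounded in $\cX_5$ uniformly in $\delta$. Integrating its equation gives
\begin{equation}\label{pulse}
\tilde z(1)=(v+\eta-\mathsf B(\zeta),d)+O(\delta^{1/2})\quad\text{in }\cX_3 .
\end{equation}

Let $\mathcal W$ be the set of smooth $\xi\in H^3_\sigma$ such that $(v,d)\rightsquigarrow(v+\xi,d)$ for all states. It is closed under addition. By \eqref{pulse} with $\zeta=0$, it contains $\cE$. Suppose that $\cE_j\subset\mathcal W$, and let $\zeta\in\cE_j$. Add $\delta^{-1/2}\zeta$ to the velocity, evolve without force for time $\delta$, and subtract $\delta^{-1/2}\zeta$. Transitivity and \eqref{pulse} with $\eta=0$ show, as $\delta\to0$, that $-\mathsf B(\zeta)\in\mathcal W$. Hence $\cE_{j+1}\subset\mathcal W$. The lemma follows from \eqref{sat}.
\end{proof}

\begin{lem}\label{lem:track}
Let $u$ be a protocol of duration $T$, and let $\bar d$ be a smooth solution of \eqref{HM} on $[0,T]$. Then $(v,\bar d(0))\rightsquigarrow(0,\bar d(T))$ for every state $(v,\bar d(0))$.
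\end{lem}

\begin{proof}
Divide $[0,T]$ into intervals $[t_i,t_{i+1})$ of equal length $h$. On each of them, let $(v^h,d^h)$ solve \eqref{EL} with $f=0$ and $v^h(t_i)=u(t_i)$. The director $d^h$ is continuous in time and starts from $\bar d(0)$. Put $e=d^h-\bar d$.

As long as $\|e(t_i)\|_{H^4}\le1$, the data at the times $t_i$ are bounded in $\cX_3$. For small $h$, the solution then exists on the next interval and is bounded in $\cX_3$ independently of $h$. By Duhamel's formula,
\[
\|v^h(t)-u(t)\|_{H^3}\le\|e^{(t-t_i)\Delta}u(t_i)-u(t)\|_{H^3}+C\int_{t_i}^t(t-t')^{-1/2}dt'\le Ch^{1/2}.
\]
The difference of the directors satisfies
\[
\pa_te-\Delta e=-(v^h-u)\cdot\na d^h-u\cdot\na e+|\na d^h|^2d^h-|\na\bar d|^2\bar d .
\]
The right side has $H^3$ norm at most $C(h^{1/2}+\|e\|_{H^4})$. The $H^4$ energy estimate and Gronwall's inequality give $\|e\|_{H^4}\le Ch^{1/2}$. Thus for small $h$ the construction reaches time $T$, and $d^h(T)\to\bar d(T)$ in $H^4$.

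By Lemma \ref{lem:reset}, each jump of the velocity is an instance of $\rightsquigarrow$, and so is a final jump to zero. Hence $(v,\bar d(0))\rightsquigarrow(0,d^h(T))$. Now let $h\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:EL}}

First take $f=0$ for a time $t_0(L)$. All the data under consideration arrive in a set $\mathcal S_0$ of states that is bounded in $C^\infty$. Apply Lemma \ref{lem:return} to the set of their directors, and define
\[
\mathcal U=\{\text{states }(v,d):\ \|v\|_{H^3}<1,\ \dist_{H^4}(d,\cK)<\delta_0/2\}.
\]
This set is bounded and relatively open in $\cX_3$. Choose $t_1>0$ so that the unforced solutions starting in $\mathcal U$ are bounded in $\cX_3$ on $[0,t_1]$ and satisfy $\|d(t_1)-d(0)\|_{H^3}\le\delta_0/4$. This is possible because Duhamel's formula bounds the last norm by $Ct_1^{1/2}$.

Let $\mathcal S$ be the $C^\infty$ closure of the union of $\mathcal S_0$ with the values of these solutions at $t_1$. By smoothing, $\mathcal S$ is compact in $C^\infty$. Every $(v,d)\in\mathcal S$ satisfies $\dist_{H^3}(d,\cK)<\delta_0$. By Lemmas \ref{lem:return} and \ref{lem:track}, each point of $\mathcal S$ is taken into $\mathcal U$ by some force in $C_c^\infty((0,T);\cE)$. The same force works on an $\cX_3$-neighborhood of that point, with a uniform bound on the solutions. Finitely many such neighborhoods cover $\mathcal S$.

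Each of these finitely many forces, followed by a pause of length $t_1$, maps its part of $\mathcal S$ back into $\mathcal S$. Iterating gives a smooth bounded force and a global smooth solution that is bounded in $\cX_3$. All the bounds depend only on $L$. \qed

\appendix
\section{Appendix}

\begin{lem}\label{lem:sines}
For every $m\ge2$, the family $\cF_{\sin}$ in \eqref{sines} is rich.
\end{lem}

\begin{proof}
A divergence free field $V$ supported in a small ball has mean zero, since $V_i=\dv(x_iV)$ there. So it suffices to show that the complexified Lie algebra $\mathfrak g$ generated by $\cF_{\sin}$ contains $pe^{i\xi\cdot x}$ for all $\xi\in\mathbb Z^m\setminus\{0\}$ and $p\perp\xi$. Let $S$ be the set of $\xi\ne0$ for which this holds for all $p\perp\xi$. It contains every $\pm e_j$.

Suppose that $\xi,\eta\in S$ span a plane $P$. For $p\perp\xi$ and $q\perp\eta$,
\[
[pe^{i\xi\cdot x},qe^{i\eta\cdot x}]=i\big((p\cdot\eta)q-(q\cdot\xi)p\big)e^{i(\xi+\eta)\cdot x}.
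\]
Take a nonzero $p\in P$ orthogonal to $\xi$, so that $p\cdot\eta\neq0$. The choices $q\perp P$ produce all amplitudes orthogonal to $P$. A nonzero $q\in P$ orthogonal to $\eta$ is independent of $p$, and it produces a nonzero amplitude in $P$ orthogonal to $\xi+\eta$. These amplitudes span $(\xi+\eta)^\perp$. Hence $\xi+\eta\in S$.

We now show by induction on $\sum_j|\xi_j|$ that $S$ contains every $\xi$ with at least two nonzero coordinates. Choose $j$ with $|\xi_j|$ maximal, and put $\xi'=\xi-\operatorname{sgn}(\xi_j)e_j$. Either $\xi'$ has at least two nonzero coordinates, or $\xi'=\pm e_i$ with $i\ne j$. In both cases $\xi'\in S$ and $\xi'$ is independent of $e_j$, so $\xi\in S$. Finally, for $\nu\ne0$ and $j\ne i$, the vector $\nu e_i=(\nu e_i+e_j)+(-e_j)$ also belongs to $S$.
\end{proof}

\end{document}
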